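# Exact edge sampling with Poisson clocks: a short proof of the Tětek–Thorup theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tětek and Thorup showed that, when adjacency lists are sorted by a random hash function, one can sample $s$ edges exactly uniformly in time $\tilde O(n\sqrt{s/m}+s)$. We give a short, self-contained proof with smaller logarithmic factors. One three-step procedure reveals an initial segment of a Poisson process on the edges. Bernoulli samples, samples with and without replacement, and an estimate of $m$ are read off this process. We also give a short proof of their other main application, triangle counting with full neighborhood queries.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $V=[n]$, $m\ge1$ edges and $T$ triangles. Algorithms know $n$, but not $m$ or $T$. The notation $\tilde O$ hides powers of $\log n$. We use two models from Tětek and Thorup [TT].

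* **Hash-ordered access.** The vertices have independent uniform hash values $h(v)\in(0,1)$. In unit time, one can obtain the degree $d(v)$, the value $h(v)$, or the $j$-th neighbor of $v$ in increasing order of $h$. Probabilities are over $h$ and the algorithm's coins. As in [TT], we compute with real numbers at unit cost. Tables are lazily initialized arrays.
* **Full neighborhood access.** A query to $v$ returns its neighborhood $N(v)$. Only queries are counted.

### Results

The main theorem of [TT], which the authors call the technical core of their paper, is exact edge sampling. We prove all three of its forms, together with its application to edge counting.

**Theorem 1.** *Assume hash-ordered access. Let $0<\delta<1$ and $L=\ln(en^3/\delta)=\Theta(\log(n/\delta))$. Conditioned on an event of probability at least $1-\delta$, each of the following can be generated with exactly the stated distribution. The time bounds are unconditional expectations.*

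*(a) $t$ independent subsets of $E$, each containing every edge independently with probability $p$, in time*
$$O\big(t+n\sqrt{tpL}+tpmL\log n\big).$$

*(b) $s$ independent uniform edges, in time*
$$O\big(n\sqrt{sL/m}+sL\log n\big).$$

*(c) A uniform $s$-element subset of $E$, for $s\le m$, in the same time as (b).*

*Furthermore:*

*(d) For $0<\varepsilon<1$, one can estimate $m$ within a factor $1\pm\varepsilon$, with probability at least $2/3$, in expected time*
$$O\Big(\frac{n\sqrt{\log n}}{\varepsilon\sqrt m}+\frac{\log^2n}{\varepsilon^2}\Big).$$

**Theorem 2.** *With full neighborhood access and $0<\varepsilon<1$, one can estimate $T$ within a factor $1\pm\varepsilon$, with probability at least $2/3$, using an expected number of queries*
$$\tilde O\Big(\min\Big\{n,\ \frac{n}{\varepsilon T^{1/3}}+\frac{\sqrt{nm}}{\varepsilon^2\sqrt T}\Big\}\Big).$$

### Previous work

Both theorems are due to [TT], up to logarithmic factors. Their bound for (a) is
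$$O\big(t+n\sqrt{tpL\log n}+tpmL\log^2n\big),$$
and their bound for (b) and (c) is
$$O\big(n\sqrt{s/m}\,L\log n+sL\log^2n\big). \tag{1}$$
Their bounds for (d) and Theorem 2 are those stated above. For (b), they state (1) as a high-probability bound; Section 2.4 recovers that form too. Their lower bounds and their results for other query models are separate theorems, which we neither use nor reprove.

With arbitrarily ordered adjacency lists, Eden and Rosenbaum [ER] sample one edge approximately uniformly. Eden, Mossel and Rubinfeld [EMR] obtain the $\sqrt s$ dependence for approximately uniform samples, with a cost polynomial in the inverse error. Eden, Narayanan and Tětek [ENT] give a short proof that one exactly uniform edge costs $O(n/\sqrt m)$, given a constant-factor estimate of $m$. Repeating their algorithm costs $O(sn/\sqrt m)$.

The simple edge-counting algorithm presented by Eden and Seshadhri [ES] costs $O(n/(\varepsilon^2\sqrt m))$. Other recent work adds random-edge queries [BCS] or independent-set queries [AL]. To our knowledge, the proofs in [TT] are the only previous proofs of Theorems 1 and 2.

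### What is new

The sampler in [TT] uses logarithmically many degree classes, each with its own vertex sample and priority queue. It repeatedly resamples "virtual" hash values, whose joint independence is proved by induction. Light and heavy edges have separate samplers, and further reductions give the other forms of the theorem.

We keep their insight that high-degree vertices can be found in hash-ordered prefixes of the lists of random vertices. Two devices replace the rest.

1. Formula (2) splices each hash value into an exponential clock. The hash enters only the first tick, so it is never resampled, and independence holds by construction.
2. The list of the $i$-th random vertex is scanned up to a hash threshold proportional to $1/i$. This handles all degree scales at once.

Exponential clocks themselves are a classical tool in weighted sampling; see, for example, [C].

For triangles, [TT] use four vertex samples and classify both vertices and edges statistically. We use one vertex sample and one exactly computable threshold on edges. Inequality (5) makes the classification of vertices unnecessary.

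We use only Markov's, Chebyshev's, Chernoff's and Jensen's inequalities, and the basic properties of Poisson processes.

## 2. Proof of Theorem 1

### 2.1 The clocks

Give every vertex an independent *key* $Y_v$, exponentially distributed with mean 1. For each non-isolated $v$, put $c_v=L/d(v)$ and
$$
Z_v=\begin{cases}Y_v&\text{if }Y_v\le c_v,\\[2pt] c_v-\ln(1-h(v))&\text{if }Y_v>c_v.\end{cases} \tag{2}
$$
The $Z_v$ are independent and exponential with mean 1. Indeed, $\Pr[Z_v>z]=e^{-z}$ for $z\le c_v$, and $\Pr[Z_v>z]=e^{-c_v}e^{-(z-c_v)}$ for $z>c_v$. Also, $Z_v$ is nondecreasing in both $Y_v$ and $h(v)$.

The *clock* of $v$ first ticks at time $Z_v/d(v)$, and then after independent exponential gaps of mean $1/d(v)$. Each tick is labeled with an independent uniform edge incident to $v$. A label costs one neighbor query at a uniform index, and is independent of $h$.

Each clock is a Poisson process of rate $d(v)$. Splitting these processes by label and merging them gives:

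> **(P)** Each edge appears at the times of a Poisson process of rate 2, independently of the other edges. Equivalently, all ticks together form a Poisson process of rate $2m$ with independent uniform labels from $E$.

It remains to find the early ticks without visiting every vertex.

### 2.2 Finding the ticks

Let $u_1,u_2,\dots$ be independent uniform vertices, called *scouts*, chosen independently of everything above. Let $\mathcal G$ be the event that every non-isolated $v$ has a neighbor $u_i$ with $i\le nc_v$. A given $v$ violates this with probability
$$(1-d(v)/n)^{\lfloor nL/d(v)\rfloor}\le e^{1-L}=\delta/n^3.$$
Thus $\Pr[\mathcal G]\ge1-\delta/n^2$. Since $\mathcal G$ depends only on the scouts, (P) also holds conditioned on $\mathcal G$.

**Procedure Reveal$(\lambda)$.** Put $\rho=\sqrt{\lambda L}$.

1. List all vertices with $Y_v\le\rho$, together with their keys.
2. If $\rho<1$, then for each $i\le n\rho$ list the neighbors $v$ of $u_i$ with $h(v)\le n\rho^2/i$. If $\rho\ge1$, list all vertices instead.
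3. For each listed non-isolated $v$ with $\min(Y_v,c_v)\le\rho$, compute $Z_v$ and run its clock up to time $\lambda$.

Random variables are generated when first needed and then stored. For Step 1, generate the keys in increasing order. After $j$ keys, the gap to the next one is exponential with rate $n-j$, and that key belongs to a uniform unused vertex. With a lazy Fisher–Yates shuffle, this takes constant time per key.

Step 3 needs no further keys. Either $Y_v$ is known from Step 1, or $Y_v>\rho\ge c_v$ and the second case of (2) applies.

Define
$$f(\lambda)=n\sqrt{\lambda L}+\lambda mL\log n .$$

**Lemma 3.** *If $\mathcal G$ holds or $\lambda L\ge1$, then Reveal$(\lambda)$ finds every tick in $[0,\lambda]$. Its expected time is $O(1+f(\lambda))$.*

*Proof.* Suppose $v$ ticks by time $\lambda$. Then
$$\min(Y_v,c_v)\le Z_v\le\lambda d(v)=\rho^2/c_v .$$
Multiplying by $\min(Y_v,c_v)\le c_v$ gives $\min(Y_v,c_v)\le\rho$. So it suffices to show that $v$ is listed.

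This is clear if $Y_v\le\rho$ or $\rho\ge1$. Otherwise $c_v\le\rho<Y_v$, and $\mathcal G$ gives a neighbor $u_i$ with $i\le nc_v\le n\rho$. By the second case of (2),
$$h(v)\le Z_v\le\rho^2/c_v\le n\rho^2/i.$$
Hence Step 2 lists $v$.

For the time bound, Step 1 lists at most $n\rho$ vertices in expectation, because $\Pr[Y_v\le\rho]\le\rho$. If $\rho\ge1$, Step 2 costs $O(n)=O(n\rho)$. Otherwise, each scan stops at the first hash value above its threshold. A scout has expected degree $2m/n$ and is independent of $h$. The expected number of entries read is therefore at most
$$\sum_{i\le n\rho}\Big(1+\frac{2m}{n}\cdot\frac{n\rho^2}{i}\Big)=O(n\rho+m\rho^2\log n)=O(f(\lambda)).$$
Step 3 takes constant time per listed entry and per tick. The expected number of ticks in $[0,\lambda]$ is $2m\lambda$. ∎

### 2.3 Reading off the answers

**Part (a).** If $p>1/2$, read the graph and toss all coins directly, in time $O(n+tm)$. Otherwise let $\mu=-\frac12\ln(1-p)\le p$ and call Reveal$(t\mu)$. The $j$-th sample is the set of labels appearing in $((j-1)\mu,j\mu]$.

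By (P), each edge appears in each interval with probability $1-e^{-2\mu}=p$, independently over all edges and intervals. Lemma 3 gives correctness on $\mathcal G$ and the time bound.

**Parts (b) and (c).** In rounds $k=0,1,\dots$, call Reveal$(\lambda_k)$ with $\lambda_k=2^k/n^2$. All rounds use the same clocks and scouts.

* For (b), stop once $s$ ticks have been found. Output the labels of the earliest $s$, in random order.
* For (c), stop once $s$ distinct labels have been found. Output the earliest $s$ distinct labels. If a round with $\lambda_k\ge1$ is reached, instead read the graph and output a fresh uniform $s$-subset. This costs $O(n+m)=O(f(\lambda_k))$.

The outputs can be extracted by linear-time selection. Conditioned on $\mathcal G$, the output of (b) is correct by (P). The law of the output of (c) is invariant under all permutations of $E$, so it is uniform.

To bound the time, let $\Lambda$ be the time of the $s$-th tick in case (b). In case (c), let $\Lambda$ be the minimum of 1 and the time at which the $s$-th distinct label appears. These definitions refer to the full process, whether or not its ticks are found. In both cases,
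$$\mathbb E\Lambda\le 2s/m. \tag{3}$$
In (b) the mean is $s/(2m)$. In (c) it is at most $\sum_{j=0}^{s-1}1/(2(m-j))\le s/m$ if $s\le m/2$, and at most $1<2s/m$ otherwise.

Each tick is generated at most once. Charge the ticks in $(\lambda_{k-1},\lambda_k]$ to round $k$, and those in $[0,\lambda_0]$ to round 0. Call round $k\ge1$ *needed* if $\Lambda>\lambda_{k-1}$.

Conditioned on being needed, round $k$ still has expected cost $O(f(\lambda_k))$. The calculation in Lemma 3 remains valid for the following reasons.

* Raising $Y_v$ or $h(v)$, with all other variables fixed, can only delay ticks. So conditioning on $\Lambda>\lambda_{k-1}$ cannot increase the probability of $Y_v\le x$ or of $h(v)\le x$, for any $x$.
* The scouts remain uniform and independent of the other variables.
* The ticks in $(\lambda_{k-1},\lambda_k]$ are independent of the earlier labeled ticks.

The function $f$ is concave and satisfies $\sqrt2 f(\lambda)\le f(2\lambda)\le2f(\lambda)$. By summing a geometric series and applying Jensen's inequality and (3), round 0 and the needed rounds have total expected cost
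$$O\Big(f(\lambda_0)+\mathbb E\sum_{k\ge1:\ \lambda_k<2\Lambda}f(\lambda_k)\Big)=O\big(f(\lambda_0)+\mathbb E f(\Lambda)\big)=O(f(s/m)).$$

By Lemma 3, any other round runs only if $\mathcal G$ fails and $\lambda_{k-1}L<1$. There are $O(\log n)$ such rounds. For any fixed scouts, each has expected cost $O(n^2)$. Since $\mathcal G$ fails with probability at most $n^{-2}$, they add only $O(\log n)$. The total is $O(f(s/m))$, as claimed.

**Part (d).** Run (b) with $s=\lceil24/\varepsilon^2\rceil$ and $\delta=1/6$. Output $s$ divided by twice the time of the $s$-th earliest tick found. On $\mathcal G$, this equals $s/(2\Lambda)$.

By (P), $2m\Lambda$ is a sum of $s$ independent exponentials of mean 1, so its mean and variance are both $s$. Chebyshev's inequality gives $|2m\Lambda/s-1|\le\varepsilon/2$, except with probability $4/(s\varepsilon^2)\le1/6$. In that case $s/(2\Lambda)\in(1\pm\varepsilon)m$. The total failure probability is at most $1/3$, and the time bound is that of (b).

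This proves Theorem 1. ∎

### 2.4 A high-probability time bound

We now recover the high-probability form of (1) stated in [TT] for part (b). Nothing else depends on this subsection.

Fix a constant $c\ge1$, and replace $\delta$ by $\delta n^{-2c}$. This changes $L$ by a constant factor. Keep $\lceil c\log_2n\rceil$ independent scout sequences, and let $\mathcal G$ require the covering property for all of them. It fails with probability at most $n^{-c}$ times the original $\delta$.

In each round with $\rho<1$, use the sequence that minimizes
$$D=\sum_{i\le n\rho}d(u_i)/i.$$
Finding it costs $O(n\rho\log n)$. By Markov's inequality for each sequence, $D=O((m/n)\log n)$ except with probability $n^{-c}$.

Given the scouts, the number of entries listed in Steps 1 and 2 is a sum of independent terms, one for each vertex $v$. Each term lies in $[0,2n\rho]$, since $n\rho\ge1$, and their total mean is at most $n\rho+n\rho^2D$. By Chernoff's inequality, the sum is $O(n\rho\log n+m\rho^2\log n)$ except with probability $O(n^{-c})$. Rounds with $\rho\ge1$ always list $O(n)$ entries.

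Finally, apply Chernoff's inequality to the Poisson tick counts. For a suitable $\lambda^*=O((s+\log n)/m)$, there are at least $s$ ticks by time $\lambda^*$ and $O(s+\log n)$ ticks by time $2\lambda^*$, except with probability $O(n^{-c})$. Summing over the rounds, with probability $1-O(n^{-c}\log n)$ the time is
$$O\Big(n\log n\sqrt{(s+\log n)L/m}+(s+\log n)L\log n\Big).$$
This is within (1), because $s+\log n=O(s\log n)$ and $\log n=O(L)$.

## 3. Proof of Theorem 2

We may assume $\varepsilon\le1/2$. We store all query answers, so we never make more than $n$ queries. Full neighborhood access simulates each hash-ordered query with at most one query. Thus Theorem 1 is available, with a fresh hash function for each call.

### 3.1 Probing an edge

For $e=uv$, let $t(e)=|N(u)\cap N(v)|$ be the number of triangles containing $e$. Querying $u$ and $v$ reveals it. A triangle is *owned* by its edge with the smallest $t(e)$, with ties broken by a fixed order on vertex pairs. Let $a(e)$ be the number of triangles owned by $e$. Then
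$$\sum_ea(e)=T,\qquad\sum_et(e)=3T.$$
The ownership rule and the following inequality are essentially from Kallaugher, McGregor, Price and Vorotnikova [KMPV], and are also used in [TT]:
$$\sum_e a(e)t(e)\le9T^{4/3}. \tag{4}$$

To prove (4), first note that a graph with $M$ edges has at most $M^{3/2}$ triangles. Indeed, its adjacency matrix $B$ satisfies $\operatorname{tr}B^3\le(\operatorname{tr}B^2)^{3/2}=(2M)^{3/2}$, and $\operatorname{tr}B^3$ counts each triangle six times. At most $3T/x$ edges have $t(e)>x$. Hence
$$\sum_ea(e)t(e)=\sum_{\triangle}\min_{e\in\triangle}t(e)\le\int_0^\infty\min\{T,(3T/x)^{3/2}\}\,dx=9T^{4/3}.$$

As in [TT], to *probe* $e=uv$, query $u$, $v$ and a uniform common neighbor $w$, if there is one. These queries determine the owner of $uvw$. Set $W_e=t(e)$ if $e$ is the owner, and $W_e=0$ otherwise. Then
$$\mathbb EW_e=a(e),\qquad \mathbb EW_e^2=a(e)t(e).$$
All probes use independent randomness.

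### 3.2 The estimator

Suppose we have $\tilde m\in[m/2,3m/2]$ and a guess $g\in[1,n^3]$ for $T$. Put
$$\eta=\frac{\varepsilon^2}{100},\qquad \tau=\min\Big\{\sqrt{\frac{ng}{\tilde m}},\ g^{1/3}\Big\},\qquad p=\frac{\tau}{\eta g},\qquad q=\frac1{\eta\tau}.$$
If $\tau<g^{1/3}$, call an edge *thick* when $t(e)>\tau$, and *thin* otherwise. If $\tau=g^{1/3}$, call every edge thin, skip Step 2 below, and set $X_2=0$.

1. Sample each edge with probability $p$, using Theorem 1(a) with $\delta=1/100$. Probe the sampled thin edges. Let $X_1$ be the sum of the results, divided by $p$.
2. Query each vertex independently with probability $q$. Independently with probability $\eta$, probe each thick edge whose endpoints are both in this vertex sample. Let $X_2$ be the sum of the results, divided by $\eta q^2$.

Return $X=X_1+X_2$. If a required probability $p$ or $q$ exceeds 1, instead read the whole graph and return $T$.

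Write
$$Q(g)=\frac{n}{\varepsilon g^{1/3}}+\frac{\sqrt{nm}}{\varepsilon^2\sqrt g}.$$

**Lemma 4.**

*(i) If $g>T$, then $\Pr[X\ge4g]\le1/3$.*

*(ii) If $g\le T$, then $\Pr[|X-T|>\varepsilon T]\le1/3$.*

*(iii) If $g\ge T/16$, the expected number of queries is $\tilde O(Q(g))$.*

*Proof.* Parts (i) and (ii) are trivial if the whole graph is read. Otherwise condition on the sampler's success, which costs at most $1/100$ in probability. Each probe is weighted by the inverse of its probability, so $\mathbb EX=\sum_ea(e)=T$. Markov's inequality gives (i).

For (ii), the terms of $X_1$ are independent, so
$$\operatorname{Var}X_1\le\frac1p\sum_{e\text{ thin}}a(e)t(e)\le9\eta T^2.$$
If $\tau<g^{1/3}$, the middle expression is at most $\tau T/p=\eta gT$. If $\tau=g^{1/3}$, use (4) and $1/p=\eta g^{2/3}$.

To handle $X_2$, let $A_v=\sum_{e\ni v,\ e\text{ thick}}a(e)$. Clearly $\sum_vA_v\le2T$. A triangle owned by a thick edge has three thick edges. So each triangle counted by $A_v$ is determined by a thick edge, namely its edge opposite $v$. Therefore
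$$A_v\le\#\{\text{thick edges}\}\le3T/\tau. \tag{5}$$
In $X_2$, disjoint edges contribute independent terms. For distinct thick edges $e,e'$ sharing a vertex, the expected product of their terms is $a(e)a(e')/q$. Using (4), (5) and $\tau\le T^{1/3}$, we get
$$\operatorname{Var}X_2\le\frac1{\eta q^2}\sum_ea(e)t(e)+\frac1q\sum_vA_v^2\le9\eta\tau^2T^{4/3}+\frac{6T^2}{q\tau}\le15\eta T^2.$$
The two steps are independent, so $\operatorname{Var}X\le24\eta T^2=0.24\,\varepsilon^2T^2$. Chebyshev's inequality gives (ii).

For (iii), Step 1 costs $\tilde O(1+n\sqrt p+pm)$. The two upper bounds on $\tau$ give
$$n\sqrt p\le\frac{n}{\sqrt\eta\,g^{1/3}},\qquad pm=O\Big(\frac{\sqrt{nm}}{\eta\sqrt g}\Big).$$
If Step 2 runs, then $\tau^2=ng/\tilde m$. Its vertex sample has expected size $nq=\eta^{-1}\sqrt{n\tilde m/g}=O(Q(g))$. Since $\tilde m\le n^2$, its expected number of probes is at most
$$\eta q^2\cdot\frac{3T}{\tau}=\frac{3qT\tilde m}{ng}\le48\,nq.$$
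Finally, we read the whole graph only if $n<n\sqrt p$, or if Step 2 is required and $n<nq$. The same bounds cover that cost. ∎

### 3.3 Removing the guesses

We finish with the usual geometric search, as in [GR] and [TT].

Obtain $\tilde m$ as the median of $O(\log n)$ runs of Theorem 1(d) with accuracy $1/2$. This costs $\tilde O(n/\sqrt m)$ queries in expectation. That is within the claimed bound, because $T\le m^{3/2}$.

For $g=n^3,n^3/2,\dots$, while $g\ge1$, compute the median of $O(\log n)$ independent copies of $X$. Output the first median that is at least $4g$. If there is none, read the whole graph and output $T$.

By Lemma 4, Chernoff's inequality and a union bound, the following hold together with probability at least $1-1/(3n)$:

* $\tilde m\in[m/2,3m/2]$;
* every median with $g>T$ is below $4g$;
* every median with $g\le T$ lies in $(1\pm\varepsilon)T$.

On this event the output is accurate. The search also stops no later than the first guess $g\le T/8$, so every guess tried exceeds $T/16$. It runs out of guesses only if $T<16$, in which case $n=O(Q(T))$, with the convention $Q(0)=\infty$.

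Given a correct $\tilde m$, the $O(\log n)$ guesses exceeding $T/16$ cost $\tilde O(Q(T))$ queries in expectation, by Lemma 4(iii). No execution makes more than $n$ queries, so the failure event adds only $O(1)$ to the expectation. The total is $\tilde O(\min\{n,Q(T)\})$, which proves Theorem 2. ∎

## References

[AL] T. Adar and A. Levi. Almost-uniform edge sampling: leveraging independent-set and local graph queries. arXiv:2603.14306, 2026.

[BCS] L. Beretta, D. Chakrabarty and C. Seshadhri. Faster estimation of the average degree of a graph using random edges and structural queries. arXiv:2507.06925, 2025.

[C] E. Cohen. Size-estimation framework with applications to transitive closure and reachability. *J. Comput. Syst. Sci.* 55(3), 1997.

[EMR] T. Eden, S. Mossel and R. Rubinfeld. Sampling multiple edges efficiently. APPROX/RANDOM 2021. arXiv:2008.08032.

[ENT] T. Eden, S. Narayanan and J. Tětek. Sampling an edge in sublinear time exactly and optimally. SOSA 2023. arXiv:2211.04981.

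[ER] T. Eden and W. Rosenbaum. On sampling edges almost uniformly. SOSA 2018. arXiv:1706.09748.

[ES] T. Eden and C. Seshadhri. A note on approximating the average degree of bounded arboricity graphs. arXiv:2603.08694, 2026.

[GR] O. Goldreich and D. Ron. Approximating average parameters of graphs. *Random Structures & Algorithms* 32(4), 2008.

[KMPV] J. Kallaugher, A. McGregor, E. Price and S. Vorotnikova. The complexity of counting cycles in the adjacency list streaming model. PODS 2019.

[TT] J. Tětek and M. Thorup. Edge sampling and graph parameter estimation via vertex neighborhood accesses. STOC 2022. arXiv:2107.03821.
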